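\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{example}[definition]{Example}
\newtheorem{notation}[definition]{Notation}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\AAA}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\CX}{\mathcal{C}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\ch}{\operatorname{ch}}

\begin{document}

\begin{center}
{\Large \bf THE STABLE POINTS FOR THE GROUP ACTION\\[2mm] ON INSTANTON BUNDLES OVER $\PP^3$}
\end{center}

\centerline{Claude. Autonomous unpublished manuscript}

\vspace{3mm}

{\bf Abstract:} Let $MI(k)$ be the moduli space of rank $2$ instanton bundles of charge $k$ on $\PP^3=\PP(V)$. We determine its stable points for the action of $SL(V)$. A point $[E]$ is not stable if and only if some twist $E(n)$, $n\le k$, has a section which vanishes on a curve and reaches two explicit weighted orders at one point. In particular $[E]$ is not stable if a jumping line of order $n$ has depth $m$ with $nm=k$; the case $m=1$ is a theorem of Costa and Ottaviani. We also find the maximal connected symmetry groups of instanton bundles, and we show that the conjecture on fine actions fails for every $k\ge3$.

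\section{Introduction}

By a $k$-instanton bundle on the complex projective space $\PP^3=\PP(V)$ we mean a rank $2$ bundle $E$ with $c_1=0$, $c_2=k\ge1$ and $H^0(E)=H^1(E(-2))=0$. The moduli space $MI(k)$ of these bundles is an affine variety (\cite{CO03}) on which $SL(V)$ acts. We write $Sym(E)$ for the stabilizer of $[E]$ and $Sym^0(E)$ for its identity component. The point $[E]$ is {\em stable} if its orbit is closed and $Sym(E)$ is finite.

Following a question of Simpson, Costa and Ottaviani (\cite{CO02}) asked which points are stable. Using the monads of Skiti (\cite{Ski97}, see also \cite{Rao97}), they proved that $[E]$ is not stable if $E$ has a jumping line of the maximal order $k$. They showed by an example with $k=3$ that the converse fails, and they left the classification of the non-stable points open. We know of no later solution, and the purpose of this paper is to give one.

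Choose affine linear coordinates $x,y,z$ centered at a point $P\in\PP^3$ and give them the weights $q,\,p,\,p+q$, where $0\le q\le p$ and $p>0$. For $f\in\OO_P$ let $\nu(f)$ be the least weight of a monomial of $f$. We call a section of $E(n)$ {\em extremal} if it vanishes on a curve and its components $f,g$ in some local frame at $P$ satisfy
\[ \nu(f)\ge n(p+q),\qquad \nu(g)\ge \Big(n+\frac kn\Big)p .\]
The product of the two bounds is the largest value allowed by B\'ezout's theorem. This forces the curve to be a multiple line, or a union of concurrent coplanar lines if $p=q$. Our main result is the following (see Theorem \ref{main} and Corollary \ref{corA}).

\vspace{3mm}
\noindent{\bf Theorem A:} {\em Let $E$ be a $k$-instanton bundle. Then $[E]$ is not stable if and only if $E(n)$ has an extremal section for some $1\le n\le k$.}
\vspace{3mm}

When $q=0$ the condition can be read on a jumping line. Let $E_{|L}=\OO_L(n)\oplus\OO_L(-n)$ with $n\ge1$. The {\em depth} of $L$ is the largest $m\ge 1$ such that the quotient $\OO_L(-n)$ extends to an invertible quotient of $E/\II_L^mE$. We will prove (see Theorem \ref{depth} and Example \ref{examples})

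\vspace{3mm}
\noindent{\bf Theorem B:} {\em A jumping line $L$ of order $n$ and depth $m$ satisfies $nm\le k$. Equality holds if and only if $E(n)$ has an extremal section with $q=0$ vanishing on $L$, and then $[E]$ is not stable. Every factorization $k=nm$ occurs.}
\vspace{3mm}

The criterion of \cite{CO02} is the case $n=k$, $m=1$, $q=0$. For $q>0$ an extremal section determines a weighted homogeneous complete intersection of length $k$ in the plane, and all of these occur (Proposition \ref{existence}).

In Section 5 we turn to the symmetry groups (see Theorem \ref{sym}). Here $U$ and $U'$ are vector spaces of dimension $2$.

\vspace{3mm}
\noindent{\bf Theorem C:} {\em Let $k\ge2$. Up to conjugation, $Sym^0(E)$ lies in one of the groups
\begin{itemize}
\item[(i)] $\CC^*\cdot SL(U')$ acting on $V=U\otimes U'$, where $\CC^*\subset SL(U)$;
\item[(ii)] $SL(U)$ acting on $V=S^3U$.
\end{itemize}
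The first group occurs as $Sym^0(E)$ for every $k$. The second occurs if $k$ is a triangular number, and for all other $k$ we are always in case (i).}
\vspace{3mm}

It was conjectured in \cite{CO02} that $Sym^0(E)$ always has a fine action. This is false for every $k\ge3$ (Corollary \ref{conj}). By Theorem C, the part of the conjecture which concerns $V$ holds exactly when $k$ is not triangular.

Several ingredients have a history. Sections vanishing on a multiple line appear in the ansatz of Atiyah and Ward (\cite{AW77}), in Atiyah's work on hyperbolic monopoles (\cite{Ati87}), and in \cite{NT94} and \cite{Han97}. Instantons on $S^4$ invariant under a circle or a torus were studied by Furuta and Austin (\cite{Fur90}, \cite{Aus90}, see also \cite{War16}); our examples are of this kind and we claim no novelty for them. The bundles of case (ii) are due to Bor and Segert (\cite{BS97}), and $SL(2)$-homogeneous instanton bundles were studied by Faenzi (\cite{Fae07}).

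The main new tool is Proposition \ref{key}. It shows that a degeneration of weight zero can neither acquire isolated singularities nor leave $MI(k)$. Its proof uses the second exterior power of a monad, as in \cite{CO03}; point singularities of such degenerations are studied from another viewpoint in \cite{Che26}. We use nothing about the smoothness or irreducibility of $MI(k)$.

\section{Generalities about instantons and extremal sections}

In this section we fix the notation and describe the zero scheme of an extremal section.

We put $V=H^0(\OO(1))$. Let $E$ be a $k$-instanton bundle. All the cohomology of $E(-2)$ vanishes, so $H^0(E_{|\Pi}(-1))=0$ for every plane $\Pi$. Jumping lines have order at most $k$ (\cite{CO02}, Section 2). By \cite{BH78}, $E$ is the cohomology of a canonical monad
\[ I^*\otimes\OO(-1)\stackrel{A^t}{\longrightarrow}W\otimes\OO\stackrel{A}{\longrightarrow}I\otimes\OO(1),\]
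where $I=H^1(E(-1))$ has dimension $k$ and $W$ is symplectic of dimension $2k+2$. The group $GL(I)\times Sp(W)$ acts on the variety ${\cal Q}^0$ of these monads with stabilizers $\pm1$ and geometric quotient $MI(k)$. By \cite{CO03}, ${\cal Q}^0$ is affine, and every $A\in{\cal Q}^0$ induces an isomorphism
\begin{equation}\label{iso} W\otimes I\simeq V\otimes S^2I .\end{equation}

\begin{notation}\rm
{\em Weighted coordinates} are homogeneous coordinates $x_0,\dots,x_3$ together with integers $0\le q\le p$, $p>0$. We put
\[P=(1:0:0:0),\qquad L=\{x_2=x_3=0\},\qquad H=\{x_3=0\}.\]
The functions $x=x_1/x_0$, $y=x_2/x_0$, $z=x_3/x_0$ have weights $q,p,p+q$, and $\nu$ is the weighted order at $P$. For $n\ge1$ we put
\[ d=k+n^2,\qquad \alpha=n(p+q),\qquad \beta=dp/n .\]
\end{notation}

\begin{definition}\rm
A section $s\in H^0(E(n))$ is {\em extremal} for these weighted coordinates if its zero scheme $Y$ is a curve, and $s=f\epsilon_1+g\epsilon_2$ in some frame $\epsilon_1,\epsilon_2$ near $P$, with $\nu(f)\ge\alpha$ and $\nu(g)\ge\beta$.
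\end{definition}

The curve $Y$ has degree $d$, and only the ratio $q/p$ matters. After multiplying the $\epsilon_i$ by units we may assume that $f,g$ are polynomials. We write $f_\alpha,g_\beta$ for their parts of weight $\alpha,\beta$.

\begin{lemma}\label{bezout}
Give the variables $y,z$ positive weights $r_1,r_2$. Let $f,g\in\CC[y,z]$ have weighted orders at least $a>0$ and $b>0$. Their intersection multiplicity at the origin is at least $ab/r_1r_2$. If equality holds, their parts of weights $a$ and $b$ have no common zero except the origin.
\end{lemma}

\noindent{\bf Proof.} The substitution $(y,z)\mapsto(y^{r_1},z^{r_2})$ multiplies the intersection multiplicity by $r_1r_2$ and turns weighted orders into ordinary ones. For ordinary orders the statement is classical. \qed

\begin{proposition}\label{geometry}
Let $s\in H^0(E(n))$ be extremal.
\begin{itemize}
\item[(i)] $f_\alpha,g_\beta$ is a regular sequence in $\OO_P$.
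\item[(ii)] If $q<p$ then $Y$ is supported on $L$. If $q=p$ it is supported on lines of $H$ through $P$.
\item[(iii)] $s_{|H}=\varphi\, s_H$, where $\varphi(x_1,x_2)$ is a form of degree $n$ and $0\ne s_H\in H^0(E_{|H})$ has all its zeros on $L$. If $q>0$, the initial forms at $P$ of the components of $s_H$ are a regular sequence $F,G\in\CC[x,y]$ of weights $nq$ and $kp/n$.
\item[(iv)] No nonzero polynomial of degree less than $n$ lies in $(f_\alpha,g_\beta)\OO_P$.
\end{itemize}
\end{proposition}

\noindent{\bf Proof.} Let $\Pi=\{x=cy+c'z\}$ be any plane through $P$ containing neither $L$ nor a component of $Y$. Put $\Pi_0=\{x=0\}$ if $q<p$ and $\Pi_0=\{x=cy\}$ if $q=p$. In the coordinates $y,z$, the restrictions of $f,g$ to $\Pi$ have orders at least $\alpha,\beta$, and their parts of these weights are the restrictions of $f_\alpha,g_\beta$ to $\Pi_0$. Now $Y\cap\Pi$ has length $d=\alpha\beta/p(p+q)$. By Lemma \ref{bezout}, $Y\cap\Pi$ is supported at $P$, and $P$ is the only common zero of $f_\alpha,g_\beta$ on $\Pi_0$. This gives (i).

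If a point of $Y\setminus L$ did not lie on a line of $Y$ through $P$, we could choose $\Pi$ through it. So $Y$ is supported on lines through $P$. Take the direction vector of such a line. Its component of highest weight spans a line on which $f_\alpha$ and $g_\beta$ vanish, and this line cannot lie in $\Pi_0$. This gives (ii).

By (ii), the divisorial part of the zero scheme of $s_{|H}$ is given by a form $\varphi(x_1,x_2)$, which is a power of $x_2$ if $q<p$. Write $\deg\varphi=n-j$, so that $\nu(\varphi)=(n-j)p$. The section $s_H=s_{|H}/\varphi$ of $E_{|H}(j)$ vanishes on a finite scheme of length $k+j^2$, and $j\ge0$ because $H^0(E_{|H}(-1))=0$. If $q=0$ then $f,g\in\II_L^n$, so $j=0$. If $q>0$, the components of $s_H$ have orders at least $jp+nq$ and $jp+kp/n$. Lemma \ref{bezout} gives
\[ k+j^2\ \ge\ k+j^2\frac pq+j\Big(n+\frac{kp}{nq}\Big).\]
Hence $j=0$, equality holds, and $s_H$ vanishes only at $P$. This gives (iii).

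Finally let $\psi\in(f_\alpha,g_\beta)\OO_P$ be a polynomial of degree less than $n$. All its monomials have weight less than $\alpha$. If $q=0$ then $\beta>\alpha$, so $\psi=0$. If $q>0$ then $\psi$ is a polynomial multiple of $g_\beta$. But $g_\beta(x,y,0)=\varphi G$ has degree at least $n$, so again $\psi=0$. \qed

\section{Useful facts about $\CC^*$-degenerations}

\begin{notation}\rm
Fix coordinates $x_0,\dots,x_3$ and integers $v_0\le\dots\le v_3$, not all equal, with mean $\bar v$. Let $T=\CC^*$ act on $X=\PP^3\times\AAA^1$ so that $x_i$ has weight $v_i$ and the coordinate $t$ of $\AAA^1$ has weight $-1$. On $\{t\ne0\}$ we have the invariant map
\[\rho(x,t)=(t^{v_0}x_0:\dots:t^{v_3}x_3)\in\PP^3,\]
which does not change if a constant is added to all the $v_i$. We denote by $P_0,\dots,P_3$ the coordinate points of $\PP^3\times0$, and we put $U_i=\{x_i\neq0\}\subset\PP^3$.
\end{notation}

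\begin{definition}\rm
A {\em degeneration} of $E$ is a $T$-equivariant reflexive sheaf $\EE$ on $X$ which has equivariantly trivial determinant, equals $\rho^*E$ on $\{t\neq0\}$, and is locally free outside a finite set $\Sigma\subset\PP^3\times0$. We put $E_0=\EE_{|t=0}$. The degeneration is {\em regular} if $\EE$ is locally free and $E_0$ is an instanton bundle.
\end{definition}

\begin{lemma}\label{HM}
The point $[E]$ is not stable if and only if $E$ has a regular degeneration for some coordinates and weights.
\end{lemma}

\noindent{\bf Proof.} A regular degeneration gives a point $[E_0]$ with infinite stabilizer in the closure of the orbit of $[E]$, so $[E]$ is not stable.

Conversely, assume that $[E]$ is not stable, and let $GL(I)\times Sp(W)\times SL(V)$ act on a monad $A$ of $E$. There is a nontrivial one-parameter subgroup $\lambda$ such that $A(t)=\lambda(t)\cdot A$ extends to $t=0$ in ${\cal Q}^0$. If the orbit is not closed this is the Hilbert--Mumford theorem (\cite{Kem78}, Theorem 1.4). If it is closed, the stabilizer is infinite and, by Matsushima's theorem, reductive, so we can take $\lambda$ in it. Since $\lambda$ fixes $A(0)$, its component in $SL(V)$ is nontrivial. The cohomology of the monad $A(t)$ is a regular degeneration. \qed

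\vspace{3mm}
We compute in the equivariant cohomology ring
\[H_T^*(X,\mathbb Q)=\mathbb Q[h,u]\Big/\prod_i(h-v_iu).\]
Here $h=c_1(\OO(1))$, the divisor $\{t=0\}$ has class $u$, and the divisor $\{x_i=0\}$ has class $h-v_iu$. Restriction to the span of some of the $P_i$ is reduction modulo the product of the corresponding factors. For a degeneration $\EE$ write
\[ c_2(\EE)=u^2\,c(h/u),\qquad \mu=c'(\bar v),\]
where $c$ is a quadratic polynomial with leading coefficient $k$. If $\EE$ is locally free at $P_i$, its fiber there has weights $\pm e_i$ with $e_i\ge0$, and $c(v_i)=-e_i^2$.

\begin{proposition}\label{key}
Let $\EE$ be a degeneration with $H^0(\PP^3\setminus\Sigma,E_0(-2))=0$. Then $\mu\ge0$, and $\mu=0$ if and only if $\EE$ is regular.
\end{proposition}

\noindent{\bf Proof.} We will define integers $\delta,\Theta\ge0$ and show that
\begin{equation}\label{identity} (k+1)\mu=\delta+6\Theta .\end{equation}

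\noindent{\em Step 1.} As $\EE$ is reflexive on a smooth fourfold, it has homological dimension at most $2$. The sheaves $N={\cal E}xt^1(\EE,\OO)$ and $N'={\cal E}xt^2(\EE,\OO)$ have finite length. Put $\CX=\tau_{\le1}R{\cal H}om(\EE,\OO)$. Its cohomology sheaves are $\EE^*\simeq\EE$ in degree $0$ and $N$ in degree $1$. There is a triangle
\[N'[-3]\longrightarrow\CX\longrightarrow R{\cal H}om(\EE,\OO),\]
whose outer terms have Tor-amplitude in $[-1,3]$ and $[0,2]$. So $\CX$ has Tor-amplitude in $[-1,1]$, and we represent it by a complex $C^{-1}\to C^0\to C^1$ of equivariant vector bundles. If $N=0$ the second map is onto. Then $\EE$ has homological dimension at most $1$ and ${\cal E}xt^1(\EE,\OO)=0$, so $\EE$ is locally free.

\vspace{2mm}
\noindent{\em Step 2.} The complex $\wedge^2\CX$ is
\[S^2C^{-1}\to C^{-1}\otimes C^0\to\wedge^2C^0\oplus(C^{-1}\otimes C^1)\to C^0\otimes C^1\to S^2C^1 ,\]
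in degrees $-2,\dots,2$. Outside $\Sigma$ it is quasi-isomorphic to $\wedge^2\EE=\OO$. The local cohomology along $\Sigma$ of a vector bundle sits in degree $4$, so that of $\wedge^2\CX$ sits in degrees $\ge2$. For the inclusion $j$ of $X\setminus\Sigma$ we have $j_*\OO=\OO$ and $R^1j_*\OO=0$. Hence the only cohomology sheaves of $\wedge^2\CX$ are $\OO$ in degree $0$ and the last cokernel $S^2N$ in degree $2$. Let $\delta$ be the length of $S^2N$. By Step 1, $\delta=0$ if and only if $\EE$ is locally free.

\vspace{2mm}
\noindent{\em Step 3.} Let $\CX_0$ be the restriction of the complex to $t=0$. Its local cohomology along $\Sigma$ sits in degrees $\ge2$. So for $i\le0$
\[ \mathbb H^i(\PP^3,\CX_0(-2))=H^i(\PP^3\setminus\Sigma,E_0(-2))=0 .\]
The same argument applies to the dual complex, and Serre duality gives the vanishing for $i\ge3$ too. The $\CC[t]$-modules $\mathbb H^i(X,\CX(-2))$ are finitely generated and killed by a power of $t$, because $E(-2)$ has no cohomology. Multiplication by $t$ is injective on them for $i\le1$ and surjective for $i\ge3$. So they vanish for $i\ne2$. Let $\Theta$ be the length of $\mathbb H^2(X,\CX(-2))$. Then $\Theta=0$ if and only if $\CX_0(-2)$ has no cohomology.

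\vspace{2mm}
\noindent{\em Step 4.} Put $\bar h=h-\bar vu$, so that $c_2(\EE)=k\bar h^2+\mu\bar hu+\gamma u^2$ for some $\gamma$. The projection $\pi\colon X\to\AAA^1$ satisfies $\pi_*\bar h^3=1$ and $\pi_*\bar h^i=0$ for $i=0,1,2,4$. Outside codimension $4$ the complex $\CX$ is an $SL(2)$-bundle, so
\[\ch\CX=2-c_2(\EE)+\ch_4+\cdots.\]
Write $\pi_*\ch_4=\chi u$. In $K$-theory $\wedge^2\CX=\frac12(\CX^2-\psi^2\CX)$, where $\psi^2$ is the Adams operation. So the part of degree $4$ of $\ch(\wedge^2\CX)$ is $\frac12c_2(\EE)^2-6\ch_4$, and Step 2 gives
\[\delta=k\mu-6\chi .\]
Next we apply equivariant Riemann--Roch (\cite{EG00}) to $\CX(-2)$. With $\xi_i=h-v_iu$ we have
\[e^{-2\bar h}\,{\rm td}(T_\pi)=\prod_i\frac{\xi_i/2}{\sinh(\xi_i/2)}=1-\frac{\bar h^2}6+\gamma'u^2+(\hbox{degree}\ge4).\]
The constant term $2$ of $\ch\CX$ contributes nothing, since $R\pi_*\OO(-2)=0$. By Step 3, $\ch R\pi_*\CX(-2)=\Theta u+\cdots$, and its first term is unchanged by the factor $e^{2\bar vu}$. Therefore
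\[\Theta=\chi+\mu/6 .\]
Eliminating $\chi$ gives (\ref{identity}).

\vspace{2mm}
\noindent{\em Step 5.} By (\ref{identity}), $\mu\ge0$, with equality if and only if $\EE$ is locally free and $E_0(-2)$ has no cohomology. It remains to see that $H^0(E_0)=0$ in this case. Otherwise, for some $l\le0$, a section of $E_0(l)$ vanishes on a curve $C$ of degree $k+l^2>0$. From
\[0\to\OO(-l-2)\to E_0(-2)\to\II_C(l-2)\to0\]
we get $H^1(\OO_C(l-2))=H^2(\II_C(l-2))=0$. But this group surjects onto $H^1(\OO_{C'}(l-2))$ for an integral curve $C'\subseteq C$, and the latter is nonzero because $\chi(\OO_{C'}(l-2))<0$. \qed

\begin{example}\rm
For $k=1$ and weights $(0,0,0,1)$, the matrix $(x_0,x_1,x_2,tx_3)$ gives a degeneration with $c(v)=v^2$. Here $\mu=\frac12$, $\delta=1$ and $\Theta=0$, in agreement with (\ref{identity}).
\end{example}

\begin{proposition}\label{weights}
If $E$ has a regular degeneration, then $v_0+v_3=v_1+v_2$.
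\end{proposition}

\noindent{\bf Proof.} We know that $\mu=0$. The torus $T$ acts on the monad of $E_0$. Let $\pm\omega$ be the extreme weights of $W$.

Assume first that $v_0<v_i<v_3$ for some $i$. The fibers of $I\otimes\OO(1)$ at $P_0$ and $P_3$ are quotients of $W$. So the weights of its fiber at $P_i$, and those of the dual, lie in the open interval $(-\omega,\omega)$. Hence the fiber of $E_0$ at $P_i$ is the sum of the weight spaces $W_\omega$ and $W_{-\omega}$, and both have dimension $1$.

Let $r$ and $r'$ be the dimensions of the highest weight spaces of $I$ and $V$. By (\ref{iso}) we have $r=r'\,r(r+1)/2$, so $r'=1$. The same holds for the lowest weight of $V$. Thus $v_0<v_1\le v_2<v_3$.

On the line $P_1P_2$, the space $W_\omega$ maps to zero in $I\otimes\OO(1)$, by weight. It gives a section of $E_0$ on this line which vanishes at no fixed point, hence nowhere. Therefore $c(v)=k(v-v_1)(v-v_2)-\omega^2$, and $\mu=0$ means $v_1+v_2=2\bar v$, as required.

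Otherwise the $v_i$ take two values. If each is taken twice we are done. If $v_1=v_2$ is taken three times, $T$ fixes a plane pointwise. On this plane $E_0$ is indecomposable, since $c_2>0$, so $T$ acts on it by a character, which is trivial as the determinant is. Then $c(v)=k(v-v_1)^2$ and $\mu\ne0$, a contradiction. \qed

\section{The action on $MI(k)$}

By Proposition \ref{weights} it is enough to consider the weights
\[(v_0,v_1,v_2,v_3)=(0,q,p,p+q),\qquad 0\le q\le p,\quad p>0.\]
We will meet twice a polynomial of the form
\begin{equation}\label{c} c(v)=d(v-p)(v-p-q)-(w-nv)^2,\qquad d=k+n^2 .\end{equation}
For such a polynomial
\begin{equation}\label{mu} \mu=2nw-dp-n^2(p+q).\end{equation}

\begin{theorem}\label{main}
Let $E$ be a $k$-instanton bundle and fix weighted coordinates. The following are equivalent.
\begin{itemize}
\item[(a)] $E$ has a regular degeneration whose weights are a positive multiple of $(0,q,p,p+q)$.
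\item[(b)] $E(n)$ has an extremal section for some $1\le n\le k$.
\item[(c)] $E(n)$ has an extremal section for some $n\ge1$.
\end{itemize}
\end{theorem}

\noindent{\bf Proof.} (a)$\Rightarrow$(b). After rescaling $p,q$, let $\EE$ be regular with weights $(0,q,p,p+q)$. On the line $M=P_2P_3$ the bundle $E_0$ is a sum of two equivariant line bundles. Let $\OO_M(-n)$ be a summand with weight $e_2\ge0$ at $P_2$. It gives a nowhere vanishing section $\bar s$ of $E_0(n)_{|M}$ of weight $w=e_2+np$. So $c(v)+(w-nv)^2$ is divisible by $(v-p)(v-p-q)$, which is (\ref{c}). Since $\mu=0$, (\ref{mu}) gives
\begin{equation}\label{order} 2ne_2=kp+n^2q .\end{equation}
Hence $n>0$ and $2w=\alpha+\beta$. Also $n\le k$, because $M$ is a jumping line of order $n$ for $E_0$.

On the affine set $U_3\times\AAA^1$ we extend $\bar s$ to a section $\tilde s$ of $\EE(n)$ of weight $w$. We claim that $\tilde s$ is regular on $X$. Suppose that it has a pole of order $j>0$ along $H\times\AAA^1$. Then $x_3^j\tilde s$ restricts to a nonzero section of $\EE(n+j)$ on $H\times\AAA^1$. This section has weight $e_2+(n+j)p+jq$, and it vanishes at $P_2$ because it equals $x_3^j\bar s$ on $M$.

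On the chart $x_2\ne0$ of $H\times\AAA^1$, the coordinates $x_0/x_2$, $x_1/x_2$, $t$ have weights $-p$, $q-p$, $-1$, and $\EE$ has weights $\pm e_2$ along the fixed locus. By the graded Nakayama lemma, nonzero eigensections of $\EE(n+j)$ on this chart have weight at most $e_2+(n+j)p$. This is a contradiction if $q>0$. If $q=0$, all three coordinates have negative weight, so a nonzero section of that maximal weight cannot vanish at $P_2$. This proves the claim.

Let $s\in H^0(E(n))$ be the restriction of $\tilde s$ to $t=1$. The zero set of $\tilde s$ is closed, invariant and disjoint from $M$. So its fiber over $t=0$ contains no surface, and therefore $s$ vanishes on a curve.

Choose sections $\epsilon_\pm$ of $\EE$ on $U_0\times\AAA^1$, of weights $\pm e_0$, which form a basis at $P_0$. By invariance they form a basis at $(P,1)$. The functions $\tilde s\wedge\epsilon_\pm/x_0^n$ are polynomials in $x,y,z,t$ of weights $w\pm e_0$. As $t$ has weight $-1$, their restrictions to $t=1$ have $\nu\ge w\pm e_0$. Finally, $\mu=0$ says that $c$ is symmetric about $(p+q)/2$, so
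\[e_0^2=-c(0)=-c(p+q)=(w-\alpha)^2 .\]
Thus $\{w-e_0,w+e_0\}=\{\alpha,\beta\}$, and $s$ is extremal.

\vspace{2mm}
(b)$\Rightarrow$(c) is clear.

\vspace{2mm}
(c)$\Rightarrow$(a). Let $s=f\epsilon_1+g\epsilon_2$ be extremal, where the frame is defined on an open set $O\subseteq U_0$ containing $P$ and we trivialize $\OO(n)$ by $x_0^n$. Rescale $p,q$ so that
\[w=(\alpha+\beta)/2,\qquad \kappa=(\beta-\alpha)/2\]
are integers. The map $\rho$ extends to $U_0\times\AAA^1$. Consider on $\rho^{-1}(O)$ the free sheaf with basis $t^{-\kappa}\rho^*\epsilon_1$, $t^{\kappa}\rho^*\epsilon_2$, which extends $\rho^*E$. In this basis the section $\tilde s=t^{-w}\rho^*s$, of weight $w$, has the components $t^{-\alpha}\rho^*f$ and $t^{-\beta}\rho^*g$. They are regular, and for $t=0$ they become $f_\alpha$ and $g_\beta$.

Let $\YY$ be the closure in $X$ of the scheme $\rho^{-1}(Y)\cap\{t\ne0\}$. By Proposition \ref{geometry}(i), there is an invariant neighborhood $O'\subseteq\rho^{-1}(O)$ of $P_0$ on which the zero scheme of $\tilde s$ is a complete intersection flat over $\AAA^1$, and so equals $\YY\cap O'$. We have obtained an equivariant bundle on $X'=O'\cup\{t\neq0\}$ with a section vanishing on $\YY\cap X'$.

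By Proposition \ref{geometry}(ii), $\YY$ is supported on a union of sets $\ell\times\AAA^1$, where $\ell$ is a line through $P$ cut out by two linear forms of weights $p$ and $p+q$. Hence $\Sigma=\YY\setminus X'$ is finite.

We extend the bundle by Serre's construction. The Koszul complex of $\tilde s$ gives a generator, outside $\Sigma$, of the sheaf ${\cal E}xt^1(\II_\YY(2n),\OO)$. This sheaf is a twist of the dualizing sheaf of the purely two-dimensional scheme $\YY$, so it satisfies Serre's condition $S_2$ and the generator extends to a section over $\Sigma$. Since $H^1(X,\OO(-2n))=H^2(X,\OO(-2n))=0$, this section comes from a unique extension
\[0\to\OO(-n)\to{\cal F}\to\II_\YY(n)\to0 .\]
By uniqueness, $\cal F$ is equivariant and equals $\rho^*E$ on $\{t\ne0\}$. It is locally free outside $\Sigma$, so $\EE={\cal F}^{**}$ is a degeneration of $E$.

The class of $\YY$ is $c_2(\EE)+(nh-wu)^2$. By the description of its support, this class is also $d(h-pu)(h-(p+q)u)$. So (\ref{c}) holds, and (\ref{mu}) gives $\mu=n(2w-\alpha-\beta)=0$.

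Restricting the extension to $t=0$, we see that $H^0(\PP^3\setminus\Sigma,E_0(-2))$ injects into the space of polynomials of degree at most $n-2$ lying in $(f_\alpha,g_\beta)\OO_P$. This space is zero by Proposition \ref{geometry}(iv). Now Proposition \ref{key} shows that $\EE$ is regular. \qed

\begin{corollary}\label{corA}
Theorem A holds. In particular $[E]$ is stable unless, for some plane $H$, a nonzero section of $E_{|H}$ has all its zeros on a line.
\end{corollary}

\noindent{\bf Proof.} Combine Lemma \ref{HM}, Proposition \ref{weights} and Theorem \ref{main}. The second statement follows from Proposition \ref{geometry}(iii). \qed

\vspace{3mm}
We now describe the case $q=0$ in terms of jumping lines.

\begin{theorem}\label{depth}
Fix weighted coordinates with $q=0$.
\begin{itemize}
\item[(i)] If $L$ is a jumping line of order $n$ and depth at least $m$, then $nm\le k$. If $nm=k$, then $E(n)$ has an extremal section.
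\item[(ii)] If $E(n)$ has an extremal section, then $n$ divides $k$, and $L$ is a jumping line of order $n$ and depth $k/n$.
\end{itemize}
\end{theorem}

\noindent{\bf Proof.} (i) Assume $nm\ge k$, and let $\cal N$ be an invertible quotient of $E/\II_L^mE$ extending $\OO_L(-n)$. Let $\sigma$ be the blow-up of $L$, with exceptional divisor $D$. Let $\eta$ be its projection to $\PP^1$, whose fibers are the planes $\Pi\supset L$. Then $\sigma^*{\cal N}$ is a line bundle on $mD$, and $K=\ker(\sigma^*E\to\sigma^*{\cal N})$ is a rank $2$ bundle.

On each fiber, $K_{|\Pi}\subset E_{|\Pi}$ has $c_1=-m$ and $c_2=k-nm\le0$. As $c_1^2>4c_2$, it is not semistable (\cite{OSS80}). So the least $j$ with $H^0(K_{|\Pi}(j))\ne0$ satisfies $2j<m$, and $j\ge0$ because $H^0(E_{|\Pi}(-1))=0$. A nonzero section of $K_{|\Pi}(j)$ has finitely many zeros, and their number is
\[c_2(K_{|\Pi}(j))=k-nm-j(m-j)\ge0 .\]
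Therefore $nm=k$, $j=0$ and $K_{|\Pi}=\OO\oplus\OO(-m)$.

It follows that $\eta_*K=\OO(-r)$ is a line bundle and that $\eta^*\OO(-r)\to K$ vanishes nowhere. We have $r\ge1$ since $H^0(E)=0$. As $\eta^*\OO(r)=\sigma^*\OO(r)(-rD)$, we obtain $s\in H^0(E(r))$ with no zeros outside $L$. Near any point of $L$, take a frame whose first vector maps to zero in $\cal N$. The components of $s$ lie in $\II_L^r$ and $\II_L^{r+m}$, and their initial forms of these degrees have no common zero on $D$. So the zero scheme of $s$ has degree $r(r+m)$. This degree is $k+r^2$, hence $r=n$ and $s$ is extremal.

(ii) By Proposition \ref{geometry}(i), $\nu(g)=\beta$. This number is a multiple of $p$, so $m=k/n$ is an integer. Let $\EE$ be the regular degeneration constructed in the proof of Theorem \ref{main}. The torus fixes $L\times0$ pointwise and acts on $E_{0|L}$ with weights $\pm\kappa$, where $2\kappa=mp$. If the eigenbundle of weight $\kappa$ has degree $r$, then $c(v)\equiv-(\kappa+rv)^2$ modulo $v^2$. Since $\mu=0$ we have $c'(0)=-kp$, so $r=n$.

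Cover $L\times\AAA^1$ by frames $\epsilon_\pm$ of $\EE$ of weights $\pm\kappa$. For two such frames the function $\epsilon_+\wedge\epsilon'_+$ has weight $mp$, so it lies in $\II_L^m$. Thus the sections $\epsilon_+$ span a line subbundle of $\EE/\II_L^m\EE$, which has degree $n$ on every $L\times\{t\}$. Taking $t=1$, we see that $L$ has order $n$ and depth at least $m$. By (i) the depth is $m$. \qed

\vspace{3mm}
It remains to see which data occur. We use Donaldson's theorem (\cite{Don84}) in the following form. Let $\dim R=k$, and let $B_1,B_2\in{\rm End}(R)$, $i\colon\CC^2\to R$ and $j\colon R\to\CC^2$ satisfy $[B_1,B_2]+ij=0$. Assume that the image of $i$ generates $R$ under $B_1,B_2$, and that $j$ kills no common eigenvector of $B_1,B_2$. Then there is a unique Hermitian metric on $R$ with
\begin{equation}\label{real}[B_1,B_1^*]+[B_2,B_2^*]+ii^*-j^*j=0 .\end{equation}
Moreover, put
\[\begin{array}{ll}
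{\bf B}_1=x_0B_1-x_1-x_3B_2^*,&\quad {\bf i}=x_0i-x_3j^*,\\
{\bf B}_2=x_0B_2-x_2+x_3B_1^*,&\quad {\bf j}=x_0j+x_3i^*.
\end{array}\]
Then $({\bf B}_1,{\bf B}_2,{\bf j})^t$ and $(-{\bf B}_2,{\bf B}_1,{\bf i})$ are the maps of a monad
\[R\otimes\OO(-1)\to(R\oplus R\oplus\CC^2)\otimes\OO\to R\otimes\OO(1)\]
whose cohomology is a $k$-instanton bundle.

\begin{proposition}\label{existence}
Let $0<q\le p$, and let $F,G\in\CC[x,y]$ be weighted homogeneous with $R=\CC[x,y]/(F,G)$ of dimension $k$. There is a $k$-instanton bundle $E$, fixed by the subgroup with weights $(0,q,p,p+q)$, such that $H^0(E_{|H})$ is spanned by a section with zero scheme $\{F=G=0\}$. Up to a shift, $H^1(E(-1))$ has the same weights as $R$.
\end{proposition}

\noindent{\bf Proof.} The ring $R$ is graded and Gorenstein. Let $\phi$ be a homogeneous linear form on $R$ which is nonzero on the socle. Let $B_1,B_2$ be the multiplications by $x,y$, and put $i(a,b)=a\cdot1$ and $j(r)=(0,\phi(r))$. These data satisfy the hypotheses above.

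For $|t|=1$, the automorphism of $R$ given by the grading fixes $1$ and multiplies $B_1,B_2,\phi$ by scalars of modulus $1$. This does not change (\ref{real}), so by uniqueness the automorphism is unitary. Conjugating the monad by it has the same effect as replacing each $x_l$ by $t^{-v_l}x_l$, up to diagonal automorphisms of the terms. Hence $E$ is fixed by the circle and by its Zariski closure, and $H^1(E(-1))=R$ has the stated weights.

On $H$, the second basis vector of $\CC^2$ defines a section of $E_{|H}$. The quotient is the cohomology of the complex given by $B_1,B_2$ and the cyclic vector $1$, which is the ideal sheaf of $\{F=G=0\}$ (\cite{Nak99}, Chapter 2). \qed

\begin{example}\label{examples}\rm
(i) Let $k=nm$ and $(F,G)=(x^n,y^m)$. The construction does not depend on $p,q$, so $E$ is fixed by a two-dimensional torus, which contains the subgroup with $q=0$. The section of $E_{|H}$ vanishes on $L$ to total order $n$, so $L$ is a jumping line of order $n$. By Theorems \ref{main} and \ref{depth} its depth is $m$. This completes the proof of Theorem B.

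(ii) For even $k\ge4$ take $(q,p)=(1,3)$ and $(F,G)=(x^2,y^{k/2})$. The weights of $R$ are $0,1,3,4,\dots$. For odd $k\ge5$ take $(q,p)=(2,k-2)$ and $(F,G)=(xy,\,x^{k-2}-y^2)$. The weights are $0,2,\dots,2k-4$ and $k-2$. In neither case do they form an arithmetic progression.

These bundles are not stable, and they have no jumping line of order $k$. Indeed, otherwise there would be an invariant one, say $\ell$. The restriction map $H^1(E(-1))\to H^1(E_{|\ell}(-1))=H^1(\OO_\ell(-k-1))$ is onto, because $H^2(E(-2))=H^3(E(-3))=0$. It is then bijective, and the weights of its target form an arithmetic progression.
\end{example}

\section{Link between $Sym$ and extremal sections}

Costa and Ottaviani deduced $\CC^*\subseteq Sym(E)$ from the existence of two jumping lines of order $k$. Theorem \ref{main} gives a necessary and sufficient condition.

\begin{proposition}
The group $Sym(E)$ contains a torus $\CC^*$ if and only if there are weighted coordinates such that twists of $E$ have extremal sections both for $(x_0,x_1,x_2,x_3)$ and for $(x_3,x_2,x_1,x_0)$, with the same $p,q$. This holds in particular if $E$ has two disjoint jumping lines, each with order times depth equal to $k$.
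\end{proposition}

\noindent{\bf Proof.} Reversing the coordinates replaces the one-parameter subgroup $\lambda$ by its inverse. If $\lambda$ fixes $[E]$, then $E\times\AAA^1$ is a regular degeneration for multiples of both $\lambda$ and $\lambda^{-1}$, and we apply Proposition \ref{weights} and Theorem \ref{main}. Conversely, the two sections extend the map $t\mapsto\lambda(t)\cdot[E]$ to $\PP^1$, and this map is constant because $MI(k)$ is affine. The last assertion follows from Theorem \ref{depth}. \qed

\vspace{3mm}
We need the following facts from \cite{CO02}, Sections 2 and 4, for $k\ge2$. A $k$-instanton bundle with infinitely many jumping lines of order $k$ is special, that is, $h^0(E(1))=2$. For a special bundle, $Sym^0(E)$ lies in $SL(U)\cdot SL(U')$ for some decomposition $V=U\otimes U'$, and it preserves a pencil in $S^{k+1}U$. For every $k$ there is a special bundle with $Sym^0(E)=\CC^*\cdot SL(U')$.

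The next lemma belongs to the study of homogeneous instantons in \cite{BS97} and \cite{Fae07}. We include a short proof.

\begin{lemma}\label{sl2}
Let $k\ge2$, and let $SL(U)$ act nontrivially on $V$, fixing $[E]$. Then either $V\simeq U\oplus U$ and $E$ is special, or $V\simeq S^3U$ and $k$ is a triangular number.
\end{lemma}

\noindent{\bf Proof.} As $SL(U)$ is simply connected, the action lifts to the monad and to $E$. Its maximal torus makes $E\times\AAA^1$ a regular degeneration with $\bar v=0$. Since $\mu=0$,
\begin{equation}\label{const} e_i^2+kv_i^2\quad\hbox{does not depend on } i.\end{equation}
If $V$ has a trivial summand, we may assume that $SL(U)$ fixes a point $P_i$ with $v_i=0$. The fiber of $E$ there is a two-dimensional representation, so $e_i\le1$. Then $kv_3^2\le1$, a contradiction. Hence $V$ is $U\oplus U$ or $S^3U$.

We claim that $e_3\le1$. Let $\partial_+$ and $\partial_-$ be the raising and lowering operators. For $l\gg0$ there is a section of $E(l)$ of weight $lv_3+e_3$ which does not vanish at $P_3$. Dividing by the equation of its divisorial zeros, we get a section $s$ of the same kind, for a smaller $l\ge1$, which vanishes on a curve. Its weight is positive, so $\partial_-s$ is nonzero and is not a multiple of $s$. Hence $s\wedge\partial_-s$ is a nonzero form of degree $2l$. Its weight $2lv_3+2e_3-2$ is at most $2lv_3$, which proves the claim.

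If $V=U\oplus U$, then $p=2$, $q=0$ and $e_2=e_3\le1$. By (\ref{order}) the line $P_2P_3$ is a jumping line of order $k$. It is not invariant, so there are infinitely many such lines and $E$ is special.

If $V=S^3U$, the weights are $\pm1,\pm3$, and (\ref{const}) reads $e_2^2=e_3^2+8k$. For $e_3=1$ this says that $k$ is triangular. Suppose $e_3=0$. The coordinates of $U_3$ have weights $-2,-4,-6$, so $E_{|U_3}$ is generated by sections of weight $0$, and these are killed by $\partial_+$. Let $s\ne0$ be one of them. Then $\partial_-s=(x_2/x_3)s'$ with $s'$ of weight $0$. From $\partial_+\partial_-s=0$ and $\partial_+(x_2/x_3)\ne0$ we get $s'=0$. So $s$ is an invariant rational section. Its polar divisor is invariant and contained in $\{x_3=0\}$, hence empty. This contradicts $H^0(E)=0$. \qed

\begin{theorem}\label{sym}
Theorem C holds. In particular, for $k\ge2$ we have $\dim Sym(E)\le4$, and $Sym^0(E)$ preserves a symplectic form on $V$.
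\end{theorem}

\noindent{\bf Proof.} Let $[E']$ be a point with closed orbit in the closure of the orbit of $[E]$. As $MI(k)$ is affine, $Sym(E')$ is reductive, and by Luna's slice theorem (\cite{Lun73}) it contains a conjugate of $Sym(E)$. So we may assume that $\Gamma=Sym^0(E)$ is reductive.

Suppose that $\Gamma$ is a torus, and diagonalize it. By Proposition \ref{weights}, each of its one-parameter subgroups satisfies one of the three linear equations $v_a+v_b=v_c+v_d$ with $\{a,b,c,d\}=\{0,1,2,3\}$. Hence one of these equations holds for all of them. So $\Gamma$ lies in a maximal torus of $SL(U)\cdot SL(U')$, and we are in case (i).

Otherwise $\Gamma$ contains the image of a root homomorphism from $SL(2)$, which is centralized by a subtorus of codimension one in a maximal torus. We apply Lemma \ref{sl2}. If $E$ is special, the projection of $\Gamma$ to $SL(U)$ is reductive and preserves a pencil in the irreducible module $S^{k+1}U$. So this projection is a torus and we are in case (i). If $V\simeq S^3U$, then $k$ is triangular and the centralizer of $SL(2)$ in $SL(V)$ is finite. So $\Gamma$ has rank one and we are in case (ii).

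The group (i) occurs by \cite{CO02}. For every triangular $k$, Bor and Segert (\cite{BS97}) constructed an instanton on $S^4$ invariant under the irreducible action of $SO(3)$, and its bundle realizes the group (ii). Both groups preserve a symplectic form. \qed

\vspace{3mm}
In the terminology of \cite{CO02}, $Sym^0(E)$ has a {\em fine action} if it lies in $GL(U)\times GL(U')$ and acts on a monad of $E$ through isomorphisms $V\simeq U\otimes U'$, $W\simeq S^kU\otimes U'$ and $I\simeq S^{k-1}U$.

\begin{corollary}\label{conj}
For every $k\ge3$ there is a $k$-instanton bundle $E$ such that $Sym^0(E)$ has no fine action. For $k\ge2$, the weaker statement that every $Sym^0(E)$ lies in some $GL(U)\times GL(U')$, with $V\simeq U\otimes U'$, holds if and only if $k$ is not triangular.
\end{corollary}

\noindent{\bf Proof.} The group $GL(U)\times GL(U')$ preserves a quadric surface, while $SL(2)$ acting on $S^3U$ preserves none. So the second assertion follows from Theorem C, and it implies the first one for $k=3$. For a fine action, the weights of any one-parameter subgroup on $I\simeq S^{k-1}U$ form an arithmetic progression, possibly constant. For $k\ge4$ this fails for the bundles of Example \ref{examples}(ii). \qed

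\begin{thebibliography}{OSS80}

\bibitem[Ati87]{Ati87} M.~F. Atiyah, {\em Magnetic monopoles in hyperbolic spaces}, in: Vector bundles on algebraic varieties (Bombay, 1984), Oxford Univ. Press, 1987, 1--33.

\bibitem[AW77]{AW77} M.~F. Atiyah, R.~S. Ward, {\em Instantons and algebraic geometry}, Comm. Math. Phys. {\bf 55} (1977), 117--124.

\bibitem[Aus90]{Aus90} D.~M. Austin, {\em $SO(3)$-instantons on $L(p,q)\times\mathbb R$}, J. Differential Geom. {\bf 32} (1990), 383--413.

\bibitem[BH78]{BH78} W. Barth, K. Hulek, {\em Monads and moduli of vector bundles}, Manuscripta Math. {\bf 25} (1978), 323--347.

\bibitem[BS97]{BS97} G. Bor, J. Segert, {\em Symmetric instantons and the ADHM construction}, Comm. Math. Phys. {\bf 183} (1997), 183--203.

\bibitem[Che26]{Che26} X. Chen, {\em Point singularities and bubbling in degenerations of rank-two bundles on threefolds}, arXiv:2606.25110.

\bibitem[CO02]{CO02} L. Costa, G. Ottaviani, {\em Group action on instanton bundles over $\PP^3$}, Math. Nachr. {\bf 246--247} (2002), 31--46. We refer to the version arXiv:math/0103076.

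\bibitem[CO03]{CO03} L. Costa, G. Ottaviani, {\em Nondegenerate multidimensional matrices and instanton bundles}, Trans. Amer. Math. Soc. {\bf 355} (2003), 49--55.

\bibitem[Don84]{Don84} S.~K. Donaldson, {\em Instantons and geometric invariant theory}, Comm. Math. Phys. {\bf 93} (1984), 453--460.

\bibitem[EG00]{EG00} D. Edidin, W. Graham, {\em Riemann--Roch for equivariant Chow groups}, Duke Math. J. {\bf 102} (2000), 567--594.

\bibitem[Fae07]{Fae07} D. Faenzi, {\em Homogeneous instanton bundles on $\PP^3$ for the action of $SL(2)$}, J. Geom. Phys. {\bf 57} (2007), 2146--2157.

\bibitem[Fur90]{Fur90} M. Furuta, {\em $\mathbb Z_a$-invariant $SU(2)$ instantons over the four sphere}, in: Geometry of low-dimensional manifolds 1, London Math. Soc. Lecture Note Ser. {\bf 150}, 1990, 161--174.

\bibitem[Han97]{Han97} F. Han, {\em On moduli spaces of 4- or 5-instanton bundles}, arXiv:alg-geom/9711028.

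\bibitem[Kem78]{Kem78} G. Kempf, {\em Instability in invariant theory}, Ann. of Math. {\bf 108} (1978), 299--316.

\bibitem[Lun73]{Lun73} D. Luna, {\em Slices \'etales}, M\'em. Soc. Math. France {\bf 33} (1973), 81--105.

\bibitem[Nak99]{Nak99} H. Nakajima, {\em Lectures on Hilbert schemes of points on surfaces}, Amer. Math. Soc., 1999.

\bibitem[NT94]{NT94} T. N\"u{\ss}ler, G. Trautmann, {\em Multiple Koszul structures on lines and instanton bundles}, Internat. J. Math. {\bf 5} (1994), 373--388.

\bibitem[OSS80]{OSS80} C. Okonek, M. Schneider, H. Spindler, {\em Vector bundles on complex projective spaces}, Birkh\"auser, 1980.

\bibitem[Rao97]{Rao97} A.~P. Rao, {\em Mathematical instantons with maximal order jumping lines}, Pacific J. Math. {\bf 178} (1997), 331--344.

\bibitem[Ski97]{Ski97} M. Skiti, {\em Sur une famille de fibr\'es instantons}, Math. Z. {\bf 225} (1997), 373--394.

\bibitem[War16]{War16} R.~S. Ward, {\em Symmetric instantons and discrete Hitchin equations}, J. Integrable Syst. {\bf 1} (2016), arXiv:1509.09128.

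\end{thebibliography}

\end{document}
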